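\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{A short proof of normality and quadraticity for special polytopes
arising from root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gashi and Schedler proved that special ample line bundles on the toric
variety of a Weyl fan are projectively normal and have quadratic section
rings. Both statements follow from their theorem that a lattice point of a
Minkowski sum of special ample polytopes decomposes into lattice points of
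the summands, uniquely up to root moves. We give a short proof of this
theorem from the first properties of root systems. It treats all root
systems and any number of summands at once, and does not need ampleness.
The same argument gives their sharpening for winning weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Notation}
Let $\Delta$ be a reduced root system spanning a Euclidean space $E$ of
dimension $n$, with root lattice $Y$ and weight lattice $X$. We write
$(\,,\,)$ for the inner product, $s_\alpha$ for the reflection in a root
$\alpha$, and $\langle z,\alpha^\vee\rangle=2(z,\alpha)/(\alpha,\alpha)$.
The last number is an integer when $z\in X$.

A \emph{chamber} is a closed Weyl chamber in $E$. Each chamber $\sigma$
determines positive and simple roots, and its points are called
\emph{$\sigma$-dominant}. We write $y\preceq_\sigma z$ if $z-y$ is a
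nonnegative integral combination of the $\sigma$-simple roots. The sum of
the coefficients is then the \emph{height} of $z-y$. If $\sigma$ and $\tau$
are adjacent, exactly one root $\alpha_{\sigma,\tau}$ is positive for
$\sigma$ and negative for $\tau$. It is $\sigma$-simple, and its reflection
exchanges the two chambers.

A \emph{special polytope} $P$ is the convex hull of a family of weights
$\mu_\sigma\in X$, one for each chamber, such that
\[
\mu_\sigma\in\sigma\ \text{ for all $\sigma$},\qquad
\mu_\sigma-\mu_\tau\in\Z_{\ge0}\,\alpha_{\sigma,\tau}\ \text{ for all
adjacent $\sigma,\tau$}.
\]
It is \emph{ample} if none of these differences is zero. Its set of lattice
points is $\Lambda(P)=P\cap(\mu_\sigma+Y)$, which does not depend on
$\sigma$. For special polytopes $P_i$ with families $(\mu_{i,\sigma})$, we
likewise have
\[
\Lambda(P_1+\dots+P_m)=(P_1+\dots+P_m)\cap
(\mu_{1,\sigma}+\dots+\mu_{m,\sigma}+Y).
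\]

We use the following textbook facts; see \cite[\S\S9.4, 10.1, 10.2]{Hum} and
\cite[Chapter 1]{AB}.
\begin{itemize}
\item[(R1)] For roots $\beta,\gamma$ we have
$\langle\beta,\gamma^\vee\rangle\le3$. If $(\beta,\gamma)>0$, then
$\beta-\gamma$ is a root or zero.
\item[(R2)] Distinct simple roots have nonpositive inner product. The
reflection in a simple root $\alpha$ permutes the positive roots other than
$\alpha$.
\item[(R3)] A minimal gallery, that is, a shortest sequence of successively
adjacent chambers with given ends, crosses no root hyperplane twice.
\end{itemize}

\subsection{Statement of main results}
For ample $P$, the next two results are Theorems 1.1 and 1.4 of Gashi and
Schedler \cite{GS}.

\begin{thm}\label{t:normal}
If $P$ is a special polytope and $m\ge1$, then every element of
$\Lambda(mP)$ is a sum of $m$ elements of $\Lambda(P)$.
\end{thm}

\begin{thm}\label{t:quadratic}
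If $P$ is a special polytope, the semigroup $S_P\subset X\times\Z$ generated
by $\Lambda(P)\times\{1\}$ is defined by the relations
$(y,1)+(z,1)=(y',1)+(z',1)$, where $y,z,y',z'\in\Lambda(P)$ and $y+z=y'+z'$.
\end{thm}

Let $V$ be the toric variety of the Weyl fan, taken with respect to the
coweight lattice. A special ample polytope $P$ defines an ample line bundle
$\mathcal L_P$ on $V$ whose space of sections has a basis indexed by
$\Lambda(P)$. Tensor products correspond to Minkowski sums, and products of
basis sections to sums of lattice points \cite[\S3.4]{Ful}. The theorems
therefore have the following geometric form.

\begin{cor}
If $P$ is special and ample, the ring
$\bigoplus_{m\ge0}H^0(V,\mathcal L_P^{\otimes m})$ is generated in degree
one, with relations generated in degree two.
\end{cor}

\begin{rem}
This is an instance of the conjectures of Oda and Sturmfels on smooth
projective toric varieties, as explained in \cite[\S1.2]{GS}. Normality in
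type $A$ was known earlier; see Howard \cite{How}. Payne \cite{Pay} proved
normality and the Koszul property for a different class of polytopes, those
whose facet normals are roots of a classical root system. We do not address
the question, raised in \cite{GS}, of whether $\C[S_P]$ is Koszul.
\end{rem}

\subsection{Strengthening Theorems \ref{t:normal} and \ref{t:quadratic}}
Both theorems follow from a statement about several polytopes.

\begin{defn}
Fix special polytopes $P_1,\dots,P_m$. A \emph{decomposition} of a weight
$x$ is a tuple in $\Lambda(P_1)\times\dots\times\Lambda(P_m)$ with sum $x$.
Two tuples in this product differ by a \emph{root move} if one is obtained
from the other by adding a root to one entry and subtracting the same root
from another entry.
\end{defn}

For ample polytopes, the following is the main result of \cite{GS}
(Theorem 1.12 there).

\begin{thm}\label{t:main}
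Let $P_1,\dots,P_m$ be special polytopes and let
$x\in\Lambda(P_1+\dots+P_m)$. Then
\begin{enumerate}
\item[(i)] $x$ has a decomposition;
\item[(ii)] any two decompositions of $x$ are connected by a sequence of
root moves.
\end{enumerate}
\end{thm}

When all the $P_i$ equal $P$, part (i) is Theorem \ref{t:normal}. Part (ii)
gives Theorem \ref{t:quadratic}, because each root move is an application of
one of the listed relations. The corollaries on products of different line
bundles and on Cayley sums in \cite[\S1.3]{GS} are formal consequences of
Theorem \ref{t:main} as well.

\subsection{Comparison with the original proof}
The only earlier proof of Theorem \ref{t:main} for general root systems that
we know is the one in \cite{GS}. It first establishes Proposition
\ref{p:inward} below, through an analysis of facets that uses ampleness. It
then passes from the theorem for $x+\alpha$ to the theorem for $x$, for a
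carefully chosen simple root $\alpha$. For this, every decomposition of $x$
has to be moved to one in which some entry can be raised by $\alpha$. That
step involves the numbers game with a cutoff \cite{GS2}, a strengthening of
Stembridge's lemma on covers of dominant weights \cite{Ste}, and a
comparison of root lengths. The case $m=2$ is treated first, and a second
induction gives the general case.

We avoid this step by fixing $x$ and considering all tuples whose sum is
\emph{at least} $x$. They form a graph that is connected for an easy reason,
and removing its top level preserves connectedness. What remains at the end
is the graph of decompositions of $x$. The numbers game, the covering lemma,
root lengths and the induction on $m$ all drop out. We also shorten the
proof of Proposition \ref{p:inward}, by applying a wall-crossing inequality
in a chamber that contains the midpoint of the step to be taken.

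Several ingredients come from earlier work. The statement of Proposition
\ref{p:inward}, and its use to lower one entry of a tuple, are due to Gashi
and Schedler. The horizontal case in \S\ref{ss:remove} is a variant of
\cite[Lemma 4.7]{GS}. Lemma \ref{l:cones} and the dominant case of Lemma
\ref{l:criterion} are in Kottwitz \cite[Lemmas 12.1 and 12.2]{Kot}. For
ample polytopes, Lemma \ref{l:criterion} is implicit in \cite{GS}, but there
it is a consequence of the proposition. The pattern of checking local
confluence one level at a time is familiar from Newman's diamond lemma
\cite{New}. None of these results is assumed below.

\subsection{Organization of the paper}
Section \ref{s:points} proves the one substantial property of special
polytopes that we need. In \S\ref{s:main} we reduce Theorem \ref{t:main} to
two lemmas about a graph, and these are proved in \S\ref{s:lemmas}. The
appendix, which the main proof does not use, recovers the sharpening
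\cite[Theorem A.1]{GS}.

\section{Lattice points of a special polytope}\label{s:points}

Let $P$ be a special polytope with family $(\mu_\sigma)$, and let $C_\sigma$
be the real cone generated by the $\sigma$-simple roots. We begin with the
usual description of $P$ by inequalities.

\begin{lemma}\label{l:cones}
We have $P=\bigcap_\sigma(\mu_\sigma-C_\sigma)$. Hence $z\in\Lambda(P)$ if
and only if $z\preceq_\sigma\mu_\sigma$ for all $\sigma$.
\end{lemma}

\begin{proof}
By (R3), each step of a minimal gallery from $\sigma$ to $\tau$ subtracts
from the attached weight a nonnegative multiple of a $\sigma$-positive root.
So $\mu_\tau\in\mu_\sigma-C_\sigma$, which gives one inclusion. Conversely,
let $z$ lie in the intersection. Any $v\in E$ lies in some chamber $\sigma$,
and then $(z,v)\le(\mu_\sigma,v)$. So no hyperplane strictly separates $z$
from $P$, and $z\in P$. The second assertion follows because the
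$\sigma$-simple roots are a basis of $Y$.
\end{proof}

\begin{prop}\label{p:inward}
If $y\in\Lambda(P)$ and $\beta$ is a root with $(y,\beta)>0$, then
$y-\beta\in\Lambda(P)$.
\end{prop}

\subsection{Proof of Proposition \ref{p:inward}}
Call $z\in X$ \emph{almost $\sigma$-dominant} if
$\langle z,\gamma^\vee\rangle\ge-1$ for every $\sigma$-positive root
$\gamma$. For such a weight, membership in $\Lambda(P)$ can be tested in the
single chamber $\sigma$.

\begin{lemma}\label{l:criterion}
If $z$ is almost $\sigma$-dominant and $z\preceq_\sigma\mu_\sigma$, then
$z\in\Lambda(P)$.
\end{lemma}

\begin{proof}
We show that $z\preceq_\tau\mu_\tau$ for all $\tau$, by induction on the
length of a minimal gallery from $\sigma$ to $\tau$. Let $\tau\ne\sigma$,
and let $\tau'$ precede $\tau$ in such a gallery. Number the $\tau$-simple
roots $\alpha_1,\dots,\alpha_n$ so that $\alpha_1=\alpha_{\tau,\tau'}$, and
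write $\mu_\tau-z=\sum c_i\alpha_i$ with $c_i\in\Z$.

Modulo $\Z\alpha_1$, the $\tau'$-simple roots $s_{\alpha_1}\alpha_i$ agree
with the $\alpha_i$, and $\mu_{\tau'}$ agrees with $\mu_\tau$. So
$z\preceq_{\tau'}\mu_{\tau'}$ gives $c_2,\dots,c_n\ge0$. By (R3) the root
$-\alpha_1$ is $\sigma$-positive, so $\langle z,\alpha_1^\vee\rangle\le1$.
Using (R2) and $\mu_\tau\in\tau$, we obtain
\[
2c_1\ \ge\ \sum_i c_i\langle\alpha_i,\alpha_1^\vee\rangle
\ =\ \langle\mu_\tau,\alpha_1^\vee\rangle-\langle z,\alpha_1^\vee\rangle
\ \ge\ -1.
\]
Since $c_1$ is an integer, $c_1\ge0$.
\end{proof}

Now take $y$ and $\beta$ as in the proposition, and put $p=y-\beta/2$. Then
$\langle p,\beta^\vee\rangle\ge0$. Choose a chamber $\sigma$ that contains
$p$ and for which $\beta$ is positive. (If $\beta$ is negative for a chamber
containing $p$, then $(p,\beta)=0$, and we reflect that chamber by
$s_\beta$.) For every $\sigma$-positive root $\gamma$, (R1) gives
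\[
\langle y-\beta,\gamma^\vee\rangle
=\langle p,\gamma^\vee\rangle-\tfrac12\langle\beta,\gamma^\vee\rangle
\ge-\tfrac32.
\]
The left side is an integer, so $y-\beta$ is almost $\sigma$-dominant. Also
$y-\beta\preceq_\sigma y\preceq_\sigma\mu_\sigma$. Lemma \ref{l:criterion}
now shows that $y-\beta\in\Lambda(P)$.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Choose a chamber $\sigma$ containing $x$ and drop it from the notation, so
that $\mu_i=\mu_{i,\sigma}$. Put $\Lambda_i=\Lambda(P_i)$.

\subsection{Three properties}
If $\eta=\sum c_j\alpha_j\succ0$ is written in terms of the simple roots,
then $0<(\eta,\eta)=\sum c_j(\eta,\alpha_j)$, so some term is positive. Thus
\begin{equation}\label{e:descent}
\text{for every $\eta\succ0$ there is a simple root $\alpha$ with
$(\eta,\alpha)>0$ and $\eta-\alpha\succeq0$.}
\end{equation}
The rest of the proof uses only the following properties of $x$ and the sets
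$\Lambda_i$.
\begin{itemize}
\item[(A)] The weight $\mu_i$ is the greatest element of $\Lambda_i$, and
$x\preceq\mu_1+\dots+\mu_m$.
\item[(B)] Let $y\in\Lambda_i$ and let $\alpha$ be simple. If
$(y,\alpha)>0$ then $y-\alpha\in\Lambda_i$, and if $(y,\alpha)<0$ then
$y+\alpha\in\Lambda_i$.
\item[(C)] For every $z\succ x$ there is a simple root $\alpha$ with
$(z,\alpha)>0$ and $z-\alpha\succeq x$.
\end{itemize}
Property (A) follows from Lemma \ref{l:cones}, and (B) is Proposition
\ref{p:inward} for $\beta=\pm\alpha$. Since $x$ is dominant, (C) follows
from \eqref{e:descent} with $\eta=z-x$.

\subsection{The graph of tuples above $x$}
Write $\gamma e_i$ for the $m$-tuple with $\gamma$ in position $i$ and zeros
elsewhere. Let $G$ be the graph whose vertices are the tuples
\[
\bt=(t_1,\dots,t_m)\in\Lambda_1\times\dots\times\Lambda_m
\quad\text{with}\quad |\bt|:=t_1+\dots+t_m\succeq x.
\]
The \emph{level} of $\bt$ is the height of $|\bt|-x$. Two vertices are
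joined by
\begin{itemize}
\item a \emph{horizontal} edge if their difference is
$\gamma e_i-\gamma e_j$, with $\gamma$ a root and $i\ne j$;
\item a \emph{vertical} edge if their difference is $\pm\beta e_j$, with
$\beta$ a simple root.
\end{itemize}
Horizontal edges preserve the sum, and vertical edges change the level by
one. Let $G_h$ be the subgraph induced on the vertices of level at most $h$.
By (A), $G_h=G$ for large $h$.

\begin{lemma}\label{l:connected}
The graph $G$ is nonempty and connected.
\end{lemma}

\begin{lemma}\label{l:remove}
If $h\ge1$ and $G_h$ is nonempty and connected, then so is $G_{h-1}$.
\end{lemma}

By these lemmas, $G_0$ is nonempty and connected. Its vertices are the
decompositions of $x$ and its edges are the root moves, so both parts of
Theorem \ref{t:main} follow.\qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:connected}}
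By (A), $(\mu_1,\dots,\mu_m)$ is a vertex. We show that for each
$y\in\Lambda_i$ other than $\mu_i$ there is a simple root $\alpha$ with
$y+\alpha\in\Lambda_i$. It then follows that every vertex is joined to
$(\mu_1,\dots,\mu_m)$ by an ascending path of vertical edges.

Among the $z\in\Lambda_i$ with $z\succ y$, which include $\mu_i$, choose one
for which $z-y$ has least height. By \eqref{e:descent} there is a simple
root $\alpha$ with $(z,\alpha)>(y,\alpha)$ and $z-\alpha\succeq y$. If
$(y,\alpha)<0$, then $y+\alpha\in\Lambda_i$ by (B). Otherwise
$(z,\alpha)>0$, so $z-\alpha\in\Lambda_i$ by (B). Minimality then forces
$z-\alpha=y$, and again $y+\alpha\in\Lambda_i$.\qed

\subsection{Proof of Lemma \ref{l:remove}}\label{ss:remove}
For each $z\succ x$, fix a simple root $\alpha(z)$ as in (C). We assign to
each vertex $\bt$ of $G_h$ a connected component $\rho(\bt)$ of $G_{h-1}$.

If $\bt$ lies in $G_{h-1}$, let $\rho(\bt)$ be its own component. If $\bt$
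has level $h$, put $\alpha=\alpha(|\bt|)$, and call an index $k$
\emph{admissible} for $\bt$ if $(t_k,\alpha)>0$. Such an index exists
because $(|\bt|,\alpha)>0$. For admissible $k$, the tuple $\bt-\alpha e_k$
is a vertex of $G_{h-1}$, by (B) and (C). Any two distinct vertices of the
form $\bt-\alpha e_j$, whether or not $j$ is admissible, are joined by a
horizontal edge. Let $\rho(\bt)$ be the component that contains them all.

It suffices to show that $\rho(\bt)=\rho(\bt')$ for every edge
$\{\bt,\bt'\}$ of $G_h$. Indeed, $\rho$ is then constant, and it takes every
component of $G_{h-1}$ as a value. For edges of $G_{h-1}$ there is nothing
to prove, so let $\bt$ have level $h$ and put $\alpha=\alpha(|\bt|)$.

\smallskip
\emph{Vertical edges.} Here $\bt'=\bt-\beta e_j$ with $\beta$ simple. If
$\beta=\alpha$, then $\bt'\in\rho(\bt)$ by definition. If $\beta\ne\alpha$,
let $k$ be admissible for $\bt$. By (R2), $(t'_k,\alpha)\ge(t_k,\alpha)>0$,
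so $t'_k-\alpha\in\Lambda_k$ by (B). Moreover $|\bt|-\alpha-\beta\succeq x$,
since both $\alpha$ and $\beta$ have positive coefficients in $|\bt|-x$.
Hence $\bt-\alpha e_k-\beta e_j$ is a vertex of $G_{h-1}$. It is adjacent to
both $\bt'$ and $\bt-\alpha e_k$, so $\rho(\bt')=\rho(\bt)$.

\smallskip
\emph{Horizontal edges.} Here $|\bt'|=|\bt|$, so the same root $\alpha$ is
used for both vertices. If some $k$ is admissible for both, then
$\bt-\alpha e_k$ and $\bt'-\alpha e_k$ are adjacent, and we are done.
Otherwise, let $k$ be admissible for $\bt$ and $l$ for $\bt'$. Then $k\ne l$
and
\[
(t_k,\alpha)>0\ge(t'_k,\alpha),\qquad (t'_l,\alpha)>0\ge(t_l,\alpha).
\]
So $k$ and $l$ are the two positions where the tuples differ, and
$\bt'-\bt=\gamma e_l-\gamma e_k$ for a root $\gamma$ with
$(\gamma,\alpha)>0$. By (R1), $\gamma-\alpha$ is a root or zero. Since
\[
(\bt'-\alpha e_l)-(\bt-\alpha e_k)=(\gamma-\alpha)e_l-(\gamma-\alpha)e_k,
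\]
the vertices $\bt'-\alpha e_l$ and $\bt-\alpha e_k$ are adjacent or equal.
Again $\rho(\bt')=\rho(\bt)$.\qed

\appendix
\section{Sharpening Theorem \ref{t:main} to almost dominant weights}

Fix a chamber and drop it from the notation. The almost dominant weights are
exactly those called \emph{winning} in \cite{GS}; see equation (3.4) there.
For ample polytopes, the following is therefore \cite[Theorem A.1]{GS}.

\begin{thm}
Let $P_1,\dots,P_m$ be special polytopes, and let
$x\in\Lambda(P_1+\dots+P_m)$ be almost dominant. Then $x$ has a
decomposition with almost dominant entries, and any two such decompositions
are connected by root moves through decompositions of the same kind.
\end{thm}

\begin{proof}
Let $\Lambda_i$ now be the set of almost dominant elements of
$\Lambda(P_i)$. By the argument of \S\S\ref{s:main} and \ref{s:lemmas}, it
is enough to check (A), (B) and (C). Property (A) still holds because
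$\mu_i$ is dominant.

For (B) (compare \cite[Lemma A.3]{GS}), let $y'=y\mp\alpha$ be the weight in
question. It lies in $\Lambda(P_i)$ by Proposition \ref{p:inward}. We have
$\langle y',\alpha^\vee\rangle\ge-1$, since either
$\langle y,\alpha^\vee\rangle\ge1$ and $y'=y-\alpha$, or
$\langle y,\alpha^\vee\rangle=-1$ and $y'=y+\alpha$. If $\gamma\ne\alpha$ is
a positive root, then so is $s_\alpha\gamma$ by (R2). Hence both $y$ and
$s_\alpha y$ have pairing at least $-1$ with $\gamma^\vee$. The same holds
for $y'$, which lies on the segment between them. So $y'\in\Lambda_i$.

For (C), we use the standard device of writing
$z-x=\gamma_1+\dots+\gamma_r$ with as few positive roots as possible. Then
$(\gamma_1,\gamma_j)\ge0$ for all $j$, since otherwise $\gamma_1+\gamma_j$
would be a positive root by (R1). Therefore
\[
\langle z,\gamma_1^\vee\rangle\ge\langle x,\gamma_1^\vee\rangle+2\ge1.
\]
So some simple root $\alpha$ occurring in $\gamma_1$ has $(z,\alpha)>0$, and
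$\alpha\preceq\gamma_1\preceq z-x$.
\end{proof}

\end{document}
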